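\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{define}{Definition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmq}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the global Strichartz estimates for the Schr\"odinger equation with non zero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Audiard's global Strichartz estimates for the Schr\"odinger equation on a half space. It covers all boundary operators of Kreiss-Lopatinskii type, the whole range $0\leq s\leq 2$, and the compatibility conditions of the Dirichlet problem. The evanescent part of the solution is an average of dilates of a free, nonelliptic Schr\"odinger wave, so that no dispersive estimate has to be proved on the half space. The resulting bound and its transpose give the $L^2$ theory, and higher regularity follows by differentiating the equation. Endpoint pairs are included at no cost.
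\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte des estimations de Strichartz globales d'Audiard sur le demi-espace. La partie \'evanescente de la solution est une moyenne de dilat\'ees d'une onde de Schr\"odinger libre non elliptique. La borne qui en r\'esulte et sa transpos\'ee fournissent la th\'eorie $L^2$, et la r\'egularit\'e s'obtient en d\'erivant l'\'equation.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $d\geq 1$ and $\Omega=\R^{d-1}\times(0,\infty)$. This article is about the initial boundary value problem (IBVP)
\begin{equation}\label{IBVP}
\left\{
\begin{array}{l}
i\partial_tu+\Delta u=f,\\
u|_{t=0}=u_0,\\
B(u|_{y=0},\partial_yu|_{y=0})=g,
\end{array}
\right.\qquad (x,y,t)\in\Omega\times\R^+.
\end{equation}
The boundary operator acts through the Fourier-Laplace transform:
\[
\mL B(a,b)=b_1\mL a+b_2\mL b,\qquad
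\mL a(\xi,\tau)=\int_0^\infty\!\!\int_{\R^{d-1}}e^{-\tau t-ix\cdot\xi}a(x,t)\,dx\,dt,\quad \re\tau>0,
\]
with symbols $b_1,b_2$ smooth in $(\xi,\tau)$ and holomorphic in $\tau$. Let $\omega=\sqrt{|\xi|^2-i\tau}$ be the root with positive real part, and $D=b_1-\omega b_2$. By the \emph{Kreiss-Lopatinskii condition} we mean
\begin{equation}\label{KL}
b_1,\ D\text{ and }1/D\text{ are bounded on }\R^{d-1}\times\{\re\tau>0\}.
\end{equation}
The Dirichlet, Neumann and transparent conditions correspond to $(b_1,b_2)=(1,0)$, $(0,1/\omega)$ and $(1,-1/\omega)$. All the operators allowed in \cite{Audiard} satisfy \eqref{KL}. They are in addition homogeneous, which we shall not need.

On the half line, Strichartz estimates with Dirichlet data are due to Holmer \cite{Holmer} and to Bona, Sun and Zhang \cite{BSZ}. In higher dimension, Ran, Sun and Zhang \cite{RSZ} identified the natural space $\mH^s$ of boundary data and obtained estimates on bounded time intervals. Audiard \cite{Audiard} then proved global estimates, for general $B$ and with forcing terms in dual Strichartz spaces. These are the results that we prove again here. Recently Fan, Li and Liu \cite{FLL} reached the endpoint for the Dirichlet problem, by building operators adapted to the half space and checking that they satisfy the hypotheses of the Keel-Tao theorem. For the approach through the Fokas method, see \cite{HM,HY,KO}.

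\paragraph{Statement of the main results}
A pair $(p,q)\in[2,\infty]^2$ is \emph{admissible} if $2/p+d/q=d/2$ and $(p,q,d)\neq(2,\infty,2)$. Throughout, $(p,q)$ and $(p_1,q_1)$ are arbitrary admissible pairs. For $0\leq s\leq2$ we set
\begin{align*}
S^s&=C_b(\R^+,H^s(\Omega))\cap L^p(\R^+,B^s_{q,2}(\Omega))\cap B^{s/2}_{p,2}(\R^+,L^q(\Omega)),\\
N^s&=L^{p_1'}(\R^+,B^s_{q_1',2}(\Omega))\cap B^{s/2}_{p_1',2}(\R^+,L^{q_1'}(\Omega)).
\end{align*}
As in \cite{Audiard}, the Besov spaces are replaced by Lebesgue spaces when $s=0$, and by the Sobolev spaces of the same order when $s=2$. The spaces of initial and boundary data are recalled in section \ref{background}.

\begin{define}\label{defsol}
A regular solution is a function of $C_b(\R^+,H^2)\cap C^1_b(\R^+,L^2)$ that satisfies \eqref{IBVP}. A solution is a limit in $C_b(\R^+,L^2)$ of regular solutions whose data converge to $(u_0,f,g)$ in $L^2\times N^0\times\mH^0(\R^+)$.
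\end{define}

\noindent In \cite{Audiard} some smoothness is also asked of the approximating data. Ours will be Schwartz functions, so the results hold with either definition. Boundedness in time can also be dropped from the definition, see remark \ref{growth}.

\begin{theo}\label{thgeneral}
Assume \eqref{KL}, and let $0\leq s\leq2$. For all $(u_0,f,g)\in H^s_0(\Omega)\times N^s\times\mH^s_0(\R^+)$, problem \eqref{IBVP} has exactly one solution, and
\[
\|u\|_{S^s}\lesssim\|u_0\|_{H^s_0}+\|f\|_{N^s}+\|g\|_{\mH^s_0(\R^+)}.
\]
Here $H^s_0$ stands for $H^s_{00}$ if $s\in\{1/2,3/2\}$, and $\mH^s_0$ for $\mH^{1/2}_{00}$ if $s=1/2$. The solution is causal: $u|_{[0,T]}$ depends only on $u_0$, $f|_{[0,T]}$ and $g|_{[0,T]}$.
\end{theo}

For the Dirichlet problem the data need not vanish at the corner $y=t=0$. Let $\Delta'$ be the Laplacian in $x$. We call $u_0$ and $g$ \emph{compatible} if $s<1/2$, or if $s>1/2$ and $u_0|_{y=0}=g|_{t=0}$, or if $s=1/2$ and
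\[
I(u_0,g):=\int_0^\infty\big\|e^{-it\Delta'}g(\cdot,t)-u_0(\cdot,\sqrt t)\big\|_{L^2(\R^{d-1})}^2\frac{dt}t<\infty.
\]

\begin{theo}\label{thdirichlet}
Let $B$ be the Dirichlet condition and $0\leq s\leq 2$. For all $(u_0,f,g)\in H^s(\Omega)\times N^s\times\mH^s(\R^+)$ with $u_0,g$ compatible, problem \eqref{IBVP} has exactly one solution, and
\[
\|u\|_{S^s}\lesssim\|u_0\|_{H^s}+\|f\|_{N^s}+\|g\|_{\mH^s(\R^+)},
\]
with the additional term $I(u_0,g)^{1/2}$ on the right if $s=1/2$.
\end{theo}

These are theorems 1.2 and 1.3 of \cite{Audiard} (we use the numbering of the arXiv version), with the endpoints $p=2$, $p_1=2$ added. They differ from the printed statements in two other ways. First, the time regularity of $f$ is printed there as $s$; we use the weaker assumption $s/2$, as the proofs there do. Second, we have made explicit the norms at $s=1/2$ and the space $H^{3/2}_{00}$ in theorem \ref{thgeneral}. With the plain norms the estimates are false in these cases, see the appendix.

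\paragraph{Comparison with earlier proofs}
As in \cite{BSZ,RSZ,Audiard}, we write $u$ as a free solution plus a boundary correction, and split the latter into propagating and evanescent waves. The proof in \cite{Audiard} then has three main steps, which we replace as follows.
\begin{enumerate}
\item The evanescent waves are handled in \cite{RSZ,Audiard} by a $TT^*$ argument. In \cite{Audiard} this takes the computation of a kernel, van der Corput's lemma, the $L^2$ bound for the Laplace transform and the Hardy-Littlewood-Sobolev inequality. We use instead the Fourier transform of $1/(1+z^2)$ and Minkowski's inequality.
\item Two traces of the Duhamel term are estimated in \cite{Audiard}, by duality with backward Neumann and Dirichlet problems. We extend the data by zero, so that one trace determines the other. The duality reduces to Fubini's theorem, and no auxiliary problem is solved.
\item These estimates are all proved again at higher regularity, and the action of $B$ on the traces is studied at the corner. We differentiate the full problem instead, and apply the $L^2$ result. The trace of the Duhamel term is never estimated for $s>0$.
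\end{enumerate}
In dimension one, the representation of the evanescent part as an average of dilates of a free wave is due to Erdo\u gan and Tzirakis \cite[proof of lemma 3.2]{ET}, who use it to obtain Kato smoothing. We have not seen it applied to Strichartz estimates. Obtaining $H^2$ regularity from one time derivative is a classical device, see Kato \cite{Kato}. From \cite{Audiard} we take the idea of estimating traces by duality, the conjugation \eqref{conj}, and the Hardy argument at $s=1/2$ which ends the proof of theorem \ref{thdirichlet}. No result of these papers is assumed.

\paragraph{Plan of the article}
Section \ref{background} lists the classical results that we use, and proves three routine lemmas on the function spaces. The theorems are proved in section \ref{linear}. The appendix contains the counterexamples at $s=1/2$ and $s=3/2$.

\section{Notations and functional background}\label{background}
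\subsection{Notations}
The variables dual to $x,y,t$ are $\xi,\eta,\delta$. A hat denotes the Fourier transform in all the variables of a function, and $\mF_x$ the transform in $x$ alone. If $d=1$, the variables $x,\xi$ are absent. We write $\R^+=[0,\infty)$, and $C_b$ for bounded continuous functions. In integrals over $(\xi,\delta)$, $\omega$ stands for its limit at $\tau=i\delta$. For $\eta\geq0$ this limit is
\begin{equation}\label{omega}
\omega=-i\eta\ \text{ if }\delta=-|\xi|^2-\eta^2,\qquad \omega=\eta\ \text{ if }\delta=-|\xi|^2+\eta^2.
\end{equation}
The norm of $w$ in the real interpolation space $[A_0,A_1]_{\theta,2}$ is the $L^2(d\lambda/\lambda)$ norm of $\lambda^{-\theta}K(\lambda,w;A_0,A_1)$, where $K=\inf_{w=w_0+w_1}(\|w_0\|_{A_0}+\lambda\|w_1\|_{A_1})$.

\subsection{Functional spaces}
For $0<s<2$ we have $B^s_{q,2}=[L^q,W^{2,q}]_{s/2,2}$, $H^s=B^s_{2,2}$ and $B^{s/2}_{p,2}L^q=[L^pL^q,W^{1,p}L^q]_{s/2,2}$. The space $H^s_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\Omega)$. The space $H^s_{00}(\Omega)$ consists of the functions whose extension by zero lies in $H^s(\R^d)$, with the norm of this extension. We use the following classical facts.
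\begin{enumerate}
\item \emph{Strichartz estimates on $\R^d$.} Let $L=\Delta'\pm\partial_y^2$. The group $e^{itL}$ is unitary and its kernel has modulus $(4\pi|t|)^{-d/2}$. Hence by \cite[theorem 1.2]{KT} the solution of $i\partial_tv+Lv=f$, $v(0)=\phi$ satisfies
\begin{equation}\label{strichartz}
\|v\|_{C_b(\R,L^2)\cap L^p(\R,L^q)}\lesssim\|\phi\|_{L^2}+\|f\|_{L^{p_1'}(\R,L^{q_1'})}.
\end{equation}
(Away from the endpoint, the nonelliptic case goes back to \cite{GS}.)

\item \emph{Reflection.} Setting $Ew(x,y)=3w(x,-y)-2w(x,-2y)$ for $y<0$ defines an extension operator from $\Omega$ to $\R^d$. It is bounded on $L^q$ and $W^{2,q}$, and on $H^s$ for $0\leq s\leq2$. If $w,\Delta'w,\partial_y^2w\in L^q(\Omega)$, then $(1-\Delta)Ew\in L^q(\R^d)$, and the Calder\'on-Zygmund inequality gives for $1<q<\infty$
\begin{equation}\label{elliptic}
\|w\|_{W^{2,q}(\Omega)}\lesssim\|w\|_{L^q}+\|\Delta'w\|_{L^q}+\|\partial_y^2w\|_{L^q}.
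\end{equation}
The value $q=\infty$ is admissible only for $d=1$, and then \eqref{elliptic} is elementary.

\item \emph{Hardy's inequalities} \cite[chapter 5]{KP}. For $X$ a Hilbert space, let $\dot H^\nu(\R,X)$ be the space of $G$ with $\widehat G\in L^1_{\rm loc}$ and $|\delta|^\nu\widehat G\in L^2$. Then
\begin{equation}\label{hardy}
\int_0^\infty\|G(t)-c\|_X^2\frac{dt}{t^{2\nu}}\lesssim\|G\|_{\dot H^\nu}^2,\qquad
c=\begin{cases}0&\text{if }0<\nu<1/2,\\ G(0)&\text{if }1/2<\nu\leq1.\end{cases}
\end{equation}

\item \emph{Interpolation} (\cite[chapter 1, theorems 11.6 and 11.7]{LM}, \cite[section 2.10]{Triebel}). For $0<s<2$,
\begin{equation}\label{LM}
[L^2(\Omega),H^2_0(\Omega)]_{s/2,2}=H^s_0(\Omega)\qquad(H^s_{00}(\Omega)\text{ if }s=1/2,\ 3/2).
\end{equation}
\end{enumerate}

\subsection{The \texorpdfstring{$\mH^s$}{Hs} spaces}
Let $\rho=1+|\xi|^2+|\delta|$. The space $\mH^s$ consists of the tempered distributions $g$ on $\R^{d-1}\times\R$ with $\widehat g\in L^1_{\rm loc}$ and
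\[
\|g\|_{\mH^s}^2=\iint\rho^s\,|\omega|\,|\widehat g|^2\,d\xi\,d\delta<\infty.
\]
Schwartz functions are dense in it, and we write $\mH=\mH^0$. The function $G=e^{-it\Delta'}g$ satisfies $\widehat G(\xi,\delta)=\widehat g(\xi,\delta-|\xi|^2)$, so that
\begin{equation}\label{conj}
\|g\|_{\mH^s}\sim\|G\|_{\dot H^{1/4}(\R,H^s)}+\|G\|_{\dot H^{1/4+s/2}(\R,L^2)}.
\end{equation}
By Sobolev's embedding, $\mH\hookrightarrow L^4(\R,L^2)$, and $\mH^s\hookrightarrow C_b(\R,L^2)$ if $s>1/2$.

The space of restrictions to $t>0$, with the quotient norm, is $\mH^s(\R^+)$. Its subspace $\mH^s_0(\R^+)$ is the whole space if $s<1/2$, and is defined by $g|_{t=0}=0$ if $1/2<s\leq2$. The space $\mH^{1/2}_{00}(\R^+)$ is defined by the norm $\|g\|_{\mH^{1/2}(\R^+)}+I(0,g)^{1/2}$. It is more convenient to work in
\[
\mH^s_+=\{g\in\mH^s:\ g=0\text{ for }t<0\},
\]
and the next lemma allows us to identify boundary data with their extension by zero.

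\begin{lemma}\label{zero}
For $0\leq s\leq2$, the extension by zero is bounded from $\mH^s_0(\R^+)$ (from $\mH^{1/2}_{00}(\R^+)$ if $s=1/2$) to $\mH^s_+$.
\end{lemma}
\begin{proof}
Take any extension $g\in\mH^s$ of the datum. We bound the two norms in \eqref{conj} for $1_{t>0}G$. If $0<\nu<1$, the Gagliardo form of the norm gives
\[
\|1_{t>0}G\|_{\dot H^\nu}^2\sim\int_0^\infty\!\!\int_0^\infty\frac{\|G(t)-G(t')\|^2}{|t-t'|^{1+2\nu}}dt\,dt'+\int_0^\infty\|G(t)\|^2\frac{dt}{t^{2\nu}}.
\]
The first term is $\lesssim\|G\|^2_{\dot H^\nu}$. So is the second by \eqref{hardy}, except for $\nu=1/2$, where it equals $I(0,g)$. If $1\leq\nu\leq5/4$, then $\partial_t(1_{t>0}G)=1_{t>0}\partial_tG$ because $G(0)=0$, and we are reduced to the exponent $\nu-1\in[0,1/4]$.
\end{proof}

In particular the functions $1_{t>0}h$, with $h$ Schwartz, are dense in $\mH_+$. Convolving them in time with a mollifier supported in $t>0$, we see that \emph{Schwartz functions vanishing for $t\leq0$ are dense in $\mH_+$}.

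\begin{lemma}\label{mult}
Let $m(\xi,\tau)$ be bounded and continuous for $\re\tau>0$, and holomorphic in $\tau$. The Fourier multiplier $\operatorname{Op}(m)$ whose symbol is the a.e.\ boundary value $m(\xi,i\delta)$ is bounded on $\mH^s_+$, and $\mL(\operatorname{Op}(m)g)=m\,\mL g$.
\end{lemma}
\begin{proof}
The bound on the norm is clear. For a Schwartz function $g$ vanishing on $t\leq 0$, the support property and the identity follow from the Paley-Wiener theorem in $L^2$. They extend to $\mH_+$ by density, since $\mH\hookrightarrow L^4L^2$.
\end{proof}

\subsection{Interpolation spaces}
Only one inclusion is needed for each space.

\begin{lemma}\label{interp}
For $0<s<2$ and $\theta=s/2$,
\[
\mH^s_+\hookrightarrow[\mH_+,\mH^2_+]_{\theta,2},\qquad N^s\hookrightarrow[N^0,N^2]_{\theta,2},\qquad[S^0,S^2]_{\theta,2}\hookrightarrow S^s.
\]
\end{lemma}
\begin{proof}
Lemma \ref{mult} applies to $m_\lambda=(1+\lambda(1+|\xi|^2+\tau))^{-1}$. The splitting $g=\operatorname{Op}(1-m_\lambda)g+\operatorname{Op}(m_\lambda)g$ gives
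\[
K(\lambda,g;\mH_+,\mH^2_+)^2\lesssim\iint\min(1,\lambda\rho)^2|\omega||\widehat g|^2d\xi\,d\delta.
\]
Integration against $\lambda^{-s-1}d\lambda$ yields the first embedding.

For the second, set $M_\lambda f=\lambda^{-1}\int_0^\lambda f(\cdot+t')dt'$ and $J_\lambda w=(e^{\lambda(\Delta-1)}Ew)|_\Omega$. With $r=q_1'$ we have
\begin{align*}
\|f-M_\lambda f\|_{N^0}+\lambda\|\partial_tM_\lambda f\|_{N^0}&\lesssim\min(\|f\|_{N^0},\lambda\|\partial_tf\|_{N^0}),\\
\|w-J_\lambda w\|_{L^r}+\lambda\|J_\lambda w\|_{W^{2,r}}&\lesssim\min(\|w\|_{L^r},\lambda\|w\|_{W^{2,r}}).
\end{align*}
The left hand sides are subadditive, hence bounded by the corresponding $K$-functionals. The two operators commute and are uniformly bounded on $N^0$, so the splitting $f=(f-M_\lambda J_\lambda f)+M_\lambda J_\lambda f$ gives
\[
K(\lambda,f;N^0,N^2)\lesssim K(\lambda,f;L^{p_1'}L^r,W^{1,p_1'}L^r)+\big\|K(\lambda,f(t);L^r,W^{2,r})\big\|_{L^{p_1'}_t}.
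\]
We conclude by Minkowski's inequality, as $p_1'\leq2$.

In the third embedding, the $B^\theta_{p,2}L^q$ bound holds by definition. The $L^pB^s_{q,2}$ bound follows from $\|K(\lambda,u(t);L^q,W^{2,q})\|_{L^p_t}\leq K(\lambda,u;S^0,S^2)$ and Minkowski's inequality, as $p\geq2$. In the same way we bound $\sup_t\|u(t)\|_{H^s}$. Continuity in time follows because $S^2$ is dense in $[S^0,S^2]_{\theta,2}$ \cite[theorem 3.4.2]{BL}.
\end{proof}

\section{Linear estimates}\label{linear}
For fixed $(\xi,\tau)$ with $\re\tau>0$, the Fourier-Laplace transform turns \eqref{IBVP} into an equation for $w(y)=\mL u(\xi,y,\tau)$:
\begin{equation}\label{ODE}
w''-\omega^2w=F:=\mL f+i\mF_xu_0,\qquad b_1w(0)+b_2w'(0)=\mL g.
\end{equation}
If $F\in(L^2+L^{q_1'})(\R^+)$, this has exactly one solution in $L^2(\R^+)$, namely
\begin{equation}\label{formula}
\begin{gathered}
w(y)=w_0(y)+e^{-y\omega}\Big(\frac1D\mL g-\frac{b_1+\omega b_2}D\,w_0(0)\Big),\\
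w_0(y)=-\frac1{2\omega}\int_0^\infty e^{-\omega|y-z|}F(z)\,dz.
\end{gathered}
\end{equation}
Indeed, $w_0$ is the $L^2$ solution on the whole line when $F$ is extended by zero. Hence $w-w_0$ is a multiple of $e^{-y\omega}$, which is determined by the boundary condition and the identity $w_0'(0)=\omega w_0(0)$. By \eqref{KL}, the coefficients $1/D$ and $(b_1+\omega b_2)/D=2b_1/D-1$ are bounded. It remains to estimate the operator of symbol $e^{-y\omega}$, and the trace $w_0(0)$.

\subsection{The pure boundary value problem}
For $h\in\mH$ and $y\geq0$, define $Wh(\cdot,y,\cdot)\in\mH$ by
\begin{equation}\label{defW}
Wh(x,y,t)=\frac1{(2\pi)^d}\iint e^{ix\cdot\xi+it\delta}e^{-y\omega}\,\widehat h(\xi,\delta)\,d\xi\,d\delta.
\end{equation}

\begin{prop}\label{key}
We have $\|Wh\|_{C_b(\R,L^2(\Omega))\cap L^p(\R,L^q(\Omega))}\lesssim\|h\|_\mH$.
\end{prop}
\begin{proof}
By density we may take $h$ Schwartz. Define $\phi_\pm$ on $\R^d$ by
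\[
\widehat{\phi_\pm}(\xi,\eta)=2\eta\,1_{\eta>0}\,\widehat h(\xi,-|\xi|^2\mp\eta^2),\quad\text{so that}\quad\|\widehat{\phi_+}\|_{L^2}^2+\|\widehat{\phi_-}\|_{L^2}^2=2\|h\|_\mH^2,
\]
and let $v_\pm=e^{it(\Delta'\pm\partial_y^2)}\phi_\pm$. We substitute $\delta=-|\xi|^2\mp\eta^2$ in \eqref{defW}. By \eqref{omega}, the factor $e^{-y\omega}$ becomes $e^{iy\eta}$ for the upper sign, and for the lower sign it becomes
\[
e^{-y\eta}=\int_\R e^{izy\eta}\frac{dz}{\pi(1+z^2)}.
\]
Since $\widehat{\phi_\pm}\in L^1$, Fubini's theorem gives
\begin{equation}\label{average}
Wh(x,y,t)=v_+(x,y,t)+\int_\R v_-(x,zy,t)\frac{dz}{\pi(1+z^2)}.
\end{equation}
The map $\psi\mapsto\psi(x,zy)$ has norm at most $|z|^{-1/q}$ from $L^q(\R^d)$ to $L^q(\Omega)$, and $|z|^{-1/q}/(1+z^2)$ is integrable for $2\leq q\leq\infty$. By Minkowski's inequality, the average in \eqref{average} is thus a bounded operator $L^q(\R^d)\to L^q(\Omega)$, independent of $t$. It suffices to apply \eqref{strichartz} to $v_\pm$.
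\end{proof}

\subsection{Estimates for the Cauchy problem}
The trace estimate is the transpose of proposition \ref{key}.

\begin{prop}\label{trace}
Let $u_0\in C_c^\infty(\Omega)$ and $f\in C_c^\infty(\Omega\times(0,\infty))$ be extended by zero, and let $v$ solve $i\partial_tv+\Delta v=f$, $v(0)=u_0$ on $\R^d$. Then $a=1_{t>0}v|_{y=0}$ belongs to $\mH_+$, and
\[
\|a\|_\mH\lesssim\|u_0\|_{L^2}+\|f\|_{N^0}.
\]
\end{prop}
\begin{proof}
We have $\mL v=w_0$, hence $\mL a=-\Phi/(2\omega)$ with $\Phi=\int_0^\infty e^{-y\omega}F\,dy$. The function $\Phi$ is bounded and continuous for $\re\tau\geq0$, and $|\omega(\xi,\gamma+i\delta)|\geq||\xi|^2+\delta|^{1/2}$. Dominated convergence thus allows us to let $\gamma=\re\tau\to0$ in $\mathcal S'$, which gives $\widehat a=-\Phi/(2\omega)$ at $\tau=i\delta$. For $h$ Schwartz, by Fubini's theorem,
\begin{align*}
\frac1{(2\pi)^d}\iint\Phi\,\widehat h\,d\xi\,d\delta
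={}&\int_0^\infty\!\!\int_\Omega f(x,y,t)\,Wh(-x,y,-t)\,dx\,dy\,dt\\
&+i\int_\Omega u_0(x,y)\,Wh(-x,y,0)\,dx\,dy.
\end{align*}
By proposition \ref{key} for the pair $(p_1,q_1)$, the modulus of this quantity is $\lesssim(\|f\|_{N^0}+\|u_0\|_{L^2})\||\omega|^{1/2}\widehat h\|_{L^2}$. Therefore $2\|a\|_\mH=\||\omega|^{-1/2}\Phi\|_{L^2}\lesssim\|u_0\|_{L^2}+\|f\|_{N^0}$.
\end{proof}

\subsection{Proof of theorems \ref{thgeneral} and \ref{thdirichlet}}

\paragraph{Proof of theorem \ref{thgeneral}}
By lemma \ref{zero} we may assume $g\in\mH^s_+$. Set
\[
X^0=L^2(\Omega)\times N^0\times\mH_+,\qquad X^2=H^2_0(\Omega)\times N^2\times\mH^2_+.
\]
We call $(u_0,f,g)$ \emph{test data} if $u_0,f$ are as in proposition \ref{trace} and $g$ is a Schwartz function vanishing for $t\leq0$. Test data belong to $X^2$ and are dense in $X^0$. We first construct an operator $U$ and estimate it, then check that it gives the unique solution.

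\subparagraph{The case $s=0$}
For test data, with $v$ and $a$ as in proposition \ref{trace}, we set
\[
U(u_0,f,g)=v|_\Omega+Wh,\qquad h=\operatorname{Op}\Big(\frac1D\Big)g-\operatorname{Op}\Big(\frac{b_1+\omega b_2}D\Big)a.
\]
Lemma \ref{mult} and proposition \ref{trace} give $h\in\mH_+$ and $\|h\|_\mH\lesssim\|(u_0,f,g)\|_{X^0}$. By \eqref{strichartz} and proposition \ref{key}, $U$ extends to a bounded operator
\begin{equation}\label{U0}
U:X^0\to S^0.
\end{equation}
By lemma \ref{mult} again, $\mL Wh=e^{-y\omega}\mL h$, so for test data $\mL U(u_0,f,g)$ is given by \eqref{formula}.

This remains true on $X^0$, for each $\tau$ and almost every $\xi$. Indeed, fix $\tau$ and take a sequence of test data converging in $X^0$. Then $\mL U(u_0,f,g)$, $\mF_xu_0$ and $\mL g$ converge in $L^2$, while $\mL f$ converges in $L^{q_1}_\xi L^{q_1'}_y$ by the Hausdorff-Young and Minkowski inequalities. Along a subsequence, we can pass to the limit in \eqref{formula} for almost every $\xi$. As $\mL$ is injective, we have shown:
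\begin{equation}\label{char}
\text{$U(u_0,f,g)$ is the only $u\in C_b(\R^+,L^2)$ such that $\mL u$ solves \eqref{ODE}.}
\end{equation}

\subparagraph{The case $s=2$}
We first note that
\begin{equation}\label{fS0}
\|f\|_{S^0}\lesssim\|f\|_{N^2}.
\end{equation}
To see this, extend $f$ by $E$ in $y$ and evenly in $t$. By density we may then assume $f\in C_c^\infty(\R^{d+1})$. Such an $f$ vanishes for very negative times and solves the Schr\"odinger equation with source $i\partial_tf+\Delta f$, so \eqref{fS0} follows from \eqref{strichartz}.

Let now $(u_0,f,g)\in X^2$, $u=U(u_0,f,g)$ and $w=\mL u$. By \eqref{fS0}, $u_1:=i(\Delta u_0-f|_{t=0})$ belongs to $L^2$. From \eqref{ODE},
\[
(\partial_y^2-\omega^2)(\tau w-\mF_xu_0)=\tau\mL f-\mF_x\Delta u_0=\mL\partial_tf+i\mF_xu_1.
\]
Since $u_0$ and $\partial_yu_0$ vanish at $y=0$, the function $\tau w-\mF_xu_0$ satisfies the boundary condition of \eqref{ODE} with right hand side $\tau\mL g=\mL\partial_tg$. It is therefore the transform of $U(u_1,\partial_tf,\partial_tg)$. Multiplying \eqref{ODE} by $-|\xi|^2$ identifies $\Delta'u$ in the same way, and we obtain
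\[
u(t)=u_0+\int_0^tU(u_1,\partial_tf,\partial_tg)(t')\,dt',\qquad\Delta'u=U(\Delta'u_0,\Delta'f,\Delta'g).
\]
Both triples are bounded in $X^0$ by $C\|(u_0,f,g)\|_{X^2}$, so \eqref{U0} controls $u$, $\partial_tu$ and $\Delta'u$ in $S^0$. Inverting $\mL$ in \eqref{ODE} gives, in the sense of distributions,
\[
\partial_y^2u=f-i\partial_tu-\Delta'u,
\]
and by \eqref{fS0} this is controlled in $S^0$ too. With \eqref{elliptic} we conclude that $U:X^2\to S^2$ is bounded. Moreover $u\in C_bH^2\cap C_b^1L^2$, $u(0)=u_0$ and \eqref{ODE} holds, so $u$ is a regular solution.

\subparagraph{The case $0<s<2$}
By interpolation $U$ is bounded from $[X^0,X^2]_{s/2,2}$ to $[S^0,S^2]_{s/2,2}$. In view of \eqref{LM} and lemma \ref{interp}, this gives the estimate of the theorem.

\subparagraph{Existence, uniqueness and causality}
For test data, $U$ gives regular solutions. By density and \eqref{U0}, $U(u_0,f,g)$ is a solution for all data in $X^0$. Conversely, by \eqref{char} a regular solution with data in $X^0$ is the image of its data by $U$. Passing to the limit, so is every solution.

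Finally, suppose that $u_0=0$ and that $f,g$ vanish for $t<T$. Then \eqref{formula} gives $\mL u=e^{-\tau T}\mL U(0,f(\cdot+T),g(\cdot+T))$, so $u=0$ on $[0,T]$. Causality follows by linearity.\qed

\begin{rmq}\label{growth}
Uniqueness persists if the functions in definition \ref{defsol} are not assumed bounded in time. Since $b_1,b_2$ are bounded for $\re\tau\geq1$, $B$ is causal and bounded on $e^tL^2$, and this defines it on traces of arbitrary growth. Let $u\in C(\R^+,H^2)\cap C^1(\R^+,L^2)$ solve \eqref{IBVP} with data in $X^0$, and let $\chi\in C_c^\infty(\R)$ equal $1$ on $[0,T]$. The boundary datum of $\chi(t)u$ is $g+k$, where $k\in e^tL^2$ vanishes for $t<T$. By \eqref{formula} for $\re\tau>1$,
\[
\chi u=U(u_0,\chi f,g)+U(0,i\chi'u,0)+\mL^{-1}(D^{-1}e^{-y\omega}\mL k),
\]
with $\chi'u\in L^1L^2$. Causality and the Paley-Wiener theorem give $u=U(u_0,f,g)$ on $[0,T]$.
\end{rmq}

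\paragraph{Proof of theorem \ref{thdirichlet}}
The case $s=0$ of theorem \ref{thgeneral} provides the unique solution $u=U(u_0,f,g)$. To estimate it we subtract a free wave. For $\phi$ Schwartz on $\R^d$, let $v=e^{it\Delta}\phi$ and $a=v|_{y=0}$, now for all $t\in\R$. The substitution $\delta=-|\xi|^2-\eta^2$ shows that $\widehat a$ vanishes for $\delta>-|\xi|^2$, and that
\[
2\eta\,\widehat a(\xi,-|\xi|^2-\eta^2)=\widehat\phi(\xi,\eta)+\widehat\phi(\xi,-\eta),\qquad\eta>0.
\]
This gives the sharp Kato smoothing estimate (compare \cite{KPV})
\begin{equation}\label{kato}
\|a\|_{\mH^s}\lesssim\|\phi\|_{H^s}.
\end{equation}
We also have $\|v|_\Omega\|_{S^s}\lesssim\|\phi\|_{H^s}$, by \eqref{strichartz} for $s=0,2$ and by lemma \ref{interp} in between. As $v|_\Omega$ is a regular solution, $v|_\Omega=U(\phi|_\Omega,0,1_{t>0}a)$. By density all this extends to $\phi\in H^s$, and so does the identity $a|_{t=0}=\phi|_{y=0}$ if $s>1/2$.

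We choose $\phi=Eu_0$, so that
\[
u=v|_\Omega+U\big(0,f,1_{t>0}(g-a)\big).
\]
If $s\neq1/2$, compatibility means that $g-a\in\mH^s_0(\R^+)$. Theorem \ref{thgeneral} and \eqref{kato} then conclude the proof.

If $s=1/2$ we must also bound $I(0,g-a)$, and we argue as in \cite{Audiard}. Put $A=e^{-it\Delta'}a$ and $R\phi(t)=A(t)-\phi(\cdot,\sqrt t)$. We apply \eqref{hardy} to $A$ with $\nu=1/4$ and $\nu=3/4$, and to $y\mapsto\phi(\cdot,y)$ with $\nu=1$. Together with \eqref{conj}, \eqref{kato}, and $A(0)=\phi(\cdot,0)$ for $\phi\in H^1$, this gives
\begin{align*}
\int_0^\infty\|R\phi(t)\|_{L^2}^2\frac{dt}{t^{1/2}}&\lesssim\|A\|_{\dot H^{1/4}L^2}^2+\int_0^\infty\|\phi(\cdot,y)\|_{L^2}^2\,dy\lesssim\|\phi\|_{L^2}^2,\\
\int_0^\infty\|R\phi(t)\|_{L^2}^2\frac{dt}{t^{3/2}}&\lesssim\|A\|_{\dot H^{3/4}L^2}^2+\int_0^\infty\|\phi(\cdot,y)-\phi(\cdot,0)\|_{L^2}^2\frac{dy}{y^2}\lesssim\|\phi\|_{H^1}^2.
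\end{align*}
Interpolation of weighted $L^2$ spaces \cite[theorem 5.4.1]{BL} yields $\int_0^\infty\|R\phi(t)\|_{L^2}^2\,dt/t\lesssim\|\phi\|_{H^{1/2}}^2$. Hence $I(0,g-a)\lesssim I(u_0,g)+\|u_0\|_{H^{1/2}}^2$, and theorem \ref{thgeneral} applies again.\qed

\appendix
\section{Remarks on the indices \texorpdfstring{$s=1/2$ and $s=3/2$}{s=1/2 and s=3/2}}
This appendix is not used in the proofs. It shows that the Lions-Magenes norms in our statements cannot be replaced by the plain Sobolev norms.

\begin{prop}
Let $f=0$ and $g=0$. The inequality $\|u\|_{L^\infty H^s}\lesssim\|u_0\|_{H^s(\Omega)}$, $u_0\in C_c^\infty(\Omega)$, fails for the Dirichlet problem if $s=1/2$, and for the Neumann problem if $s=3/2$.
\end{prop}
\begin{proof}
We take $d=1$; in higher dimension, multiply the data by a Schwartz function of $x$. The solution is the restriction of $e^{it\Delta}\phi$, where $\phi$ is the odd (Dirichlet) or even (Neumann) extension of $u_0$. The inequality would extend to the closure of $C_c^\infty$ in $H^s$. This closure contains $e^{-y}$ if $s=1/2$, and $ye^{-y}$ if $s=3/2$ \cite[chapter 1, theorems 11.1 and 11.5]{LM}. For these data we have respectively
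\[
\widehat\phi=\frac{-2i\eta}{1+\eta^2},\qquad\widehat\phi=\frac{2(1-\eta^2)}{(1+\eta^2)^2},
\]
so $e^{it\Delta}\phi\notin H^s(\R)$. For $t>0$ this function is smooth, because $\phi$ decays exponentially, and it is odd or even. If its restriction to $y>0$ were in $H^s$, a partition of unity would give $e^{it\Delta}\phi\in H^s(\R)$, a contradiction.
\end{proof}

\end{document}
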